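\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[A short proof of non-symmetric duality]{A short proof of the duality of non-symmetric interpolation Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the duality theorem of Sahi and Stokman for non-symmetric interpolation Macdonald polynomials, in all integral degrees. We show directly from the vanishing conditions that an interpolation polynomial in Knop's difference operators moves the base point to a single evaluation point. The duality follows by applying this to an eigenfunction. No Hecke algebra relations and no evaluation formula are needed.
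\end{abstract}
\maketitle

\section{Introduction}
The interpolation Macdonald polynomials of F. Knop and S. Sahi \cite{Kn,S-int} are $n$-variable analogs, over $\mathbb{F}:=\mathbb{Q}(q,t)$, of the Newton polynomials $(x-1)(x-q)\cdots(x-q^{d-1})$. To describe their nodes, attach to $v\in\mathbb{Z}^n$ the point $\overline{v}\in\mathbb{F}^n$ with coordinates
\[
\overline{v}_i:=q^{v_i}t^{-k_i(v)},\qquad
k_i(v):=\#\{k<i\mid v_k\geq v_i\}+\#\{k>i\mid v_k>v_i\},
\]
and put
\[
|v|:=v_1+\cdots+v_n,\qquad \widetilde{v}:=\overline{(-v_n,\ldots,-v_1)},\qquad
\tau:=\overline{0}=\widetilde{0}=(1,t^{-1},\ldots,t^{1-n}).
\]
The letters $\alpha,\beta,\gamma$ always stand for elements of $\mathcal{C}_n:=(\mathbb{Z}_{\geq 0})^n$. The non-symmetric interpolation Macdonald polynomial $G_\alpha\in\mathbb{F}[x]=\mathbb{F}[x_1,\ldots,x_n]$ is determined by three conditions: its degree is at most $|\alpha|$, it contains $x^\alpha$ with coefficient $1$, and
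\begin{equation}\label{vanishing}
G_\alpha(\overline{\gamma})=0\qquad\text{if }|\gamma|\leq|\alpha|\text{ and }\gamma\neq\alpha.
\end{equation}

Let $a$ be a further indeterminate and $\mathbb{K}:=\mathbb{F}(a)$. For the symmetric interpolation polynomials, A. Okounkov \cite{Ok} deduced from his binomial formula that label and argument can be interchanged. S. Sahi and J. Stokman \cite[Thm. B]{SS} established the non-symmetric form of this \emph{duality},
\begin{equation}\label{duality}
\frac{G_\alpha(a\widetilde{\beta})}{G_\alpha(a\tau)}=\frac{G_\beta(a\widetilde{\alpha})}{G_\beta(a\tau)}.
\end{equation}

We give a new proof. After a rescaling and a relabeling, Knop's difference operators become commuting operators $Y=(Y_1,\ldots,Y_n)$ on $\mathbb{K}[x]$ with $Y_jG_\alpha=a\widetilde{\alpha}_jG_\alpha$. The idea is to substitute them into $G_\beta$.
\vspace{.3cm}

\noindent
{\bf Theorem A.}
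{\it If $\beta\in\mathcal{C}_n$ and $f\in\mathbb{K}[x]$, then
\[
\bigl(G_\beta(Y)f\bigr)(a\tau)=G_\beta(a\tau)\,f(a\widetilde{\beta}).
\]}

We obtain this in Theorem \ref{THMshift} from \eqref{vanishing} and the Chinese remainder theorem. The case $f=G_\alpha$ is \eqref{duality}.

In its full strength, the duality theorem \cite[Thm. 17]{SS} concerns the rational functions
\begin{equation}\label{Gv}
G_v(x):=q^{-m|v|}\,\frac{G_{v+(m^n)}(q^mx)}{\prod_{i=1}^n\prod_{k=0}^{m-1}(q^mx_i-q^kt^{1-n})},\qquad v\in\mathbb{Z}^n,
\end{equation}
where $(m^n):=(m,\ldots,m)$ and $m\geq 0$ is any integer with $v+(m^n)\in\mathcal{C}_n$.
\vspace{.3cm}

\noindent
{\bf Theorem B} (Sahi--Stokman){\bf .}
{\it If $u,v\in\mathbb{Z}^n$, then
\[
\frac{G_u(a\widetilde{v})}{G_u(a\tau)}=\frac{G_v(a\widetilde{u})}{G_v(a\tau)}.
\]}

We prove this in Theorem \ref{THMduality} by writing the left hand side as a cross-ratio of entries of the symmetric matrix \eqref{duality}, taken at a shifted value of $a$.

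The proof in \cite{SS} starts from the Hecke recursions for the $G_\alpha$ and from the product formula for $G_\alpha(a\tau)$, which is derived in \cite{S-bin} from its symmetric counterpart. With these it computes the action of the double affine Hecke algebra on the normalized polynomials, extends the formulas to negative degrees, and checks in a four-step induction that the coefficients on the two sides agree. None of this is needed here. We only use \emph{which} values of $f$ occur in $(Y_jf)(a\widetilde{\beta})$, together with one coefficient that is visible in the definition of $Y_j$. Not even the quadratic and braid relations play a role. The acknowledgements of \cite{SS} mention another proof, based on unpublished work of A. Lascoux, E. Rains and O. Warnaar on a rational extension of the $G_\alpha$; we have not seen that argument.

Our approach is closest to \cite[\S 4]{Ok} and \cite[\S 4]{S-bin}. There it is shown, in the symmetric and the non-symmetric case respectively, that \emph{some} polynomial in the difference operators turns evaluation at $a\tau$ into evaluation at $a\widetilde{\beta}$. In \cite{SS} this polynomial is identified as a consequence of duality. What is new here is that it can be identified directly, so that the implication is reversed. Expressions of the form $(p(Y)f)(a\tau)$ are modeled on I. Cherednik's Fourier pairing \cite{Ch}, and reading a difference equation as a recurrence in the label goes back to T. Koornwinder's proof of duality for Macdonald polynomials \cite[\S VI.6]{Mac}. Okounkov \cite{Ok2} reproved the latter duality by substituting interpolation polynomials into Macdonald's operators and playing degrees against vanishing conditions. In his setting the outcome is an orthogonality relation.

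Sections \ref{SECnodes} and \ref{SECknop} contain known facts, which we prove in full so that the argument depends on no outside result. Theorems A and B are proved in Sections \ref{SECduality} and \ref{SECnegative}. In Section \ref{SECappl} we recover the formula \cite[Thm. C]{SS} for the $O$-polynomials and Okounkov's duality. The formula \cite[Thm. A]{SS} for the primed polynomials is independent of duality, and we do not consider it.

\section{Interpolation nodes and interpolation polynomials}\label{SECnodes}
Our notation agrees with \cite{SS}. Thus $s_i$ interchanges the coordinates $i$ and $i+1$ of a vector, $w_0$ reverses the order of the coordinates, and $v^\sharp:=(v_n-1,v_1,\ldots,v_{n-1})$. The points $\overline{v}$ ($v\in\mathbb{Z}^n$) are pairwise distinct, and $\overline{v+(m^n)}=q^m\overline{v}$. The next lemma is standard (cf. \cite{Kn,S-bin}).

\begin{lem}\label{LEMnodes}
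Let $v\in\mathbb{Z}^n$.
\begin{enumerate}
\item[{\bf 1.}] If $v_i\neq v_{i+1}$ then $\overline{s_iv}=s_i\overline{v}$. Otherwise $\overline{v}_i=t\overline{v}_{i+1}$.
\item[{\bf 2.}] $\overline{v^\sharp}=(q^{-1}\overline{v}_n,\overline{v}_1,\ldots,\overline{v}_{n-1})$.
\item[{\bf 3.}] $\widetilde{v}_j\,\overline{v}_{n+1-j}=t^{1-n}$ for $1\leq j\leq n$.
\item[{\bf 4.}] If $v_i$ is the rightmost minimal entry of $v$ then $\overline{v}_i=q^{v_i}t^{1-n}$.
\end{enumerate}
\end{lem}
\begin{proof}
Rank the entries of $v$ from large to small, breaking ties from left to right. Then $k_i(v)$ is the number of entries ranked ahead of $v_i$. Every entry keeps its rank if two unequal neighbors are swapped, or if the last entry is lowered by one and moved to the front. Equal neighbors have consecutive ranks, the map $v\mapsto -w_0v$ reverses the ranking, and the rightmost minimal entry is ranked last.
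\end{proof}

The existence of $G_\alpha$ is due to \cite{Kn,S-int}. We obtain it by specializing $t$ to $1$, as in \cite{Ok2}, since this also shows that the denominators in \eqref{duality} are nonzero.

\begin{lem}\label{LEMinterpolation}
Let $d\geq 0$.
\begin{enumerate}
\item[{\bf 1.}] There is exactly one polynomial of degree at most $d$ with prescribed values at the points $\overline{\gamma}$ \textup{(}$|\gamma|\leq d$\textup{)}.
\item[{\bf 2.}] The $G_\alpha$ exist, are unique, and form a basis of $\mathbb{K}[x]$. Moreover $G_\alpha(\overline{\alpha})\neq 0$ and $G_\alpha(a\tau)\neq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
The products $N_\alpha:=\prod_{i=1}^n\prod_{k=0}^{\alpha_i-1}(x_i-q^k)$ with $|\alpha|\leq d$ form a basis of the polynomials of degree at most $d$. At $t=1$ we have $N_\alpha(\overline{\gamma})\neq 0$ if and only if $\gamma_i\geq\alpha_i$ for all $i$. So at $t=1$ the matrix $(N_\alpha(\overline{\gamma}))_{|\alpha|,|\gamma|\leq d}$ is triangular with nonzero diagonal. It is therefore invertible over $\mathbb{F}$, which gives part 1, and its inverse is regular at $t=1$.

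Consequently the polynomial $L_\alpha$ of degree at most $|\alpha|$ with $L_\alpha(\overline{\gamma})=\delta_{\alpha,\gamma}$ ($|\gamma|\leq|\alpha|$) is regular at $t=1$, where it becomes a nonzero multiple of $N_\alpha$. Hence neither $L_\alpha(a\tau)$ nor the coefficient of $x^\alpha$ in $L_\alpha$ is zero, and $G_\alpha$ is $L_\alpha$ divided by that coefficient. The $G_\alpha$ form a basis because the matrices $(G_\alpha(\overline{\gamma}))_{|\alpha|,|\gamma|\leq d}$ are triangular with nonzero diagonal.
\end{proof}

\section{Knop's difference operators}\label{SECknop}
The results and arguments in this section come from \cite[\S 3]{Kn} and \cite[\S 4]{S-bin}. Define linear operators on $\mathbb{K}[x]$ by
\begin{equation*}
\begin{split}
(H_if)(x)&:=tf(x)+\frac{x_i-tx_{i+1}}{x_i-x_{i+1}}\bigl(f(s_ix)-f(x)\bigr)\qquad (1\leq i<n),\\
(\Phi f)(x)&:=(x_n-t^{1-n})f(q^{-1}x_n,x_1,\ldots,x_{n-1}),\\
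D_j&:=H_j\cdots H_{n-1}\Phi H_1\cdots H_{j-1}\qquad (1\leq j\leq n).
\end{split}
\end{equation*}
The $H_i$ do not raise the degree, so $D_j$ raises it by at most one.

\begin{lem}\label{LEMlocal}
Let $\beta\in\mathcal{C}_n$ and $f\in\mathbb{K}[x]$.
\begin{enumerate}
\item[{\bf 1.}] $(D_jf)(\overline{\beta})$ is a linear combination of the $f(\overline{\gamma})$ with $\gamma\in\mathcal{C}_n$, $|\gamma|=|\beta|-1$.
\item[{\bf 2.}] $(D_jf)(a\widetilde{\beta})$ is a linear combination of the $f(a\widetilde{\gamma})$ with $\gamma\in\mathcal{C}_n$, $|\gamma|=|\beta|+1$.
\item[{\bf 3.}] $f+D_jf$ is divisible by $x_j$.
\end{enumerate}
The coefficients in parts 1 and 2 do not depend on $f$.
\end{lem}
\begin{proof}
Let $b\in\{1,a\}$ and $v\in\mathbb{Z}^n$. By part 1 of Lemma \ref{LEMnodes}, $(H_if)(b\overline{v})$ is a linear combination of $f(b\overline{v})$ and $f(b\overline{s_iv})$ with coefficients independent of $f$; if $v_i=v_{i+1}$ this holds because $x_i-tx_{i+1}$ vanishes at $b\overline{v}$. By part 2 of the same lemma,
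\[
(\Phi f)(b\overline{v})=(b\overline{v}_n-t^{1-n})f(b\overline{v^\sharp}),\qquad |v^\sharp|=|v|-1.
\]
Part 2 follows, since $-\mathcal{C}_n$ is stable under the $s_i$ and under $v\mapsto v^\sharp$. For part 1 take $b=1$ and $v\in\mathcal{C}_n$. Then $v^\sharp\in\mathcal{C}_n$ unless $v_n=0$, and in that case the factor $\overline{v}_n-t^{1-n}$ is zero by part 4 of Lemma \ref{LEMnodes}.

For part 3, let $z^{(i)}:=(z_1,\ldots,z_{i-1},0,z_i,\ldots,z_{n-1})$ with indeterminates $z_k$. The definitions give $(H_if)(z^{(i)})=tf(z^{(i+1)})$ and $(\Phi f)(z^{(n)})=-t^{1-n}f(z^{(1)})$. Hence $(D_jf)(z^{(j)})=-f(z^{(j)})$.
\end{proof}

Thus $\Xi_j:=x_j^{-1}(1+D_j)$ acts on $\mathbb{K}[x]$ and does not raise the degree.

\begin{prop}[{\cite[Thm. 3.6]{Kn}}]\label{PROPknop}
We have $\Xi_jG_\alpha=\overline{\alpha}_j^{-1}G_\alpha$.
\end{prop}
\begin{proof}
Let $|\beta|\leq|\alpha|$. Then $(D_jG_\alpha)(\overline{\beta})=0$ by \eqref{vanishing} and part 1 of Lemma \ref{LEMlocal}. So the value of $\Xi_jG_\alpha-\overline{\alpha}_j^{-1}G_\alpha$ at $\overline{\beta}$ is $(\overline{\beta}_j^{-1}-\overline{\alpha}_j^{-1})G_\alpha(\overline{\beta})=0$. This polynomial has degree at most $|\alpha|$, so it is zero by Lemma \ref{LEMinterpolation}.
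\end{proof}

\section{Duality for compositions}\label{SECduality}
Set $Y_j:=at^{1-n}\Xi_{n+1-j}$. Proposition \ref{PROPknop} and part 3 of Lemma \ref{LEMnodes} give $Y_jG_\alpha=a\widetilde{\alpha}_jG_\alpha$. The $Y_j$ are thus diagonal in a common basis, so they commute, and
\begin{equation}\label{eigen}
p(Y)G_\alpha=p(a\widetilde{\alpha})G_\alpha\qquad (p\in\mathbb{K}[x]).
\end{equation}

Let $e_\gamma$ be the linear functional $f\mapsto f(a\widetilde{\gamma})$ on $\mathbb{K}[x]$. Being evaluations at distinct points, the $e_\gamma$ ($\gamma\in\mathcal{C}_n$) are linearly independent. Put
\[
V_k:=\textup{span}_{\mathbb{K}}\{e_\gamma\mid |\gamma|=k\},\qquad V_{\geq k}:=\bigoplus_{l\geq k}V_l.
\]
Operators act on functionals from the right, by composition. The function $at^{1-n}x_{n+1-j}^{-1}$ takes the value $\overline{\gamma}_j$ at $a\widetilde{\gamma}$, again by part 3 of Lemma \ref{LEMnodes}. So part 2 of Lemma \ref{LEMlocal} shows that
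\[
e_\gamma Y_j\in\overline{\gamma}_j\,e_\gamma+V_{|\gamma|+1}.
\]
Iterating and taking linear combinations we get, for every polynomial $p$ of degree at most $r$,
\begin{equation}\label{triangular}
e_\gamma\,p(Y)\in p(\overline{\gamma})\,e_\gamma+V_{|\gamma|+1}+\cdots+V_{|\gamma|+r}.
\end{equation}
The point is that the diagonal coefficient in \eqref{triangular} is the value of $p$ at an interpolation node.

\begin{thm}\label{THMshift}
If $\beta\in\mathcal{C}_n$, then $e_0\,G_\beta(Y)=G_\beta(a\tau)\,e_\beta$.
\end{thm}

\begin{eg}
For $n=1$ we have $(Yf)(x)=ax^{-1}\bigl(f(x)+(x-1)f(q^{-1}x)\bigr)$, so that $e_k(Y-q^k)=(a-q^k)e_{k+1}$. Each factor of $G_d(Y)=(Y-1)(Y-q)\cdots(Y-q^{d-1})$ therefore moves the evaluation point by one step. For general $n$, a product of ideals takes the place of this factorization.
\end{eg}

\begin{proof}[Proof of Theorem \ref{THMshift}]
Let $d:=|\beta|$. For $0\leq k\leq d$ let $I_k\subseteq\mathbb{K}[x]$ be the ideal of polynomials vanishing on $\{\overline{\gamma}\mid |\gamma|=k,\ \gamma\neq\beta\}$. These finite sets are pairwise disjoint, so the $I_k$ are pairwise comaximal. By \eqref{vanishing} and the Chinese remainder theorem,
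\[
G_\beta\in I_0\cap I_1\cap\cdots\cap I_d=I_0I_1\cdots I_d.
\]
Thus $G_\beta$ is a sum of products $p_0p_1\cdots p_d$ with $p_k\in I_k$. By \eqref{triangular},
\[
V_{\geq k}\,p_k(Y)\subseteq V_{\geq k+1}\quad (k<d),\qquad
V_{\geq d}\,p_d(Y)\subseteq\mathbb{K}e_\beta+V_{\geq d+1}.
\]
Hence $e_0\,G_\beta(Y)\in\mathbb{K}e_\beta+V_{\geq d+1}$. Since $G_\beta$ has degree at most $d$, \eqref{triangular} also gives $e_0\,G_\beta(Y)\in V_0+\cdots+V_d$. Therefore $e_0\,G_\beta(Y)=c\,e_\beta$ for some $c\in\mathbb{K}$. Applying both sides to $G_0=1$ and using \eqref{eigen}, we find $c=G_\beta(a\tau)$.
\end{proof}

\begin{cor}\label{CORduality}
The duality \eqref{duality} holds for all $\alpha,\beta\in\mathcal{C}_n$.
\end{cor}
\begin{proof}
Apply both sides of Theorem \ref{THMshift} to $G_\alpha$. By \eqref{eigen} the result is
\[
G_\beta(a\widetilde{\alpha})G_\alpha(a\tau)=G_\beta(a\tau)G_\alpha(a\widetilde{\beta}),
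\]
and Lemma \ref{LEMinterpolation} allows us to divide by $G_\alpha(a\tau)G_\beta(a\tau)$.
\end{proof}

\section{Duality for integral vectors}\label{SECnegative}
In this section $\mu:=(m^n)$ with $m\geq 0$. We first check that \eqref{Gv} is well defined (cf. \cite[\S 5]{SS}).

\begin{lem}\label{LEMbox}
We have
\[
G_\mu(x)=\prod_{i=1}^n\prod_{k=0}^{m-1}(x_i-q^kt^{1-n}),\qquad
G_{\alpha+\mu}(x)=q^{m|\alpha|}G_\mu(x)G_\alpha(q^{-m}x).
\]
\end{lem}
\begin{proof}
Call the double product $B(x)$. If $\gamma\in\mathcal{C}_n$ has an entry smaller than $m$, then $B(\overline{\gamma})=0$ by part 4 of Lemma \ref{LEMnodes}. Otherwise $\gamma-\mu\in\mathcal{C}_n$ and $q^{-m}\overline{\gamma}=\overline{\gamma-\mu}$. So $q^{m|\alpha|}B(x)G_\alpha(q^{-m}x)$ satisfies the vanishing conditions of $G_{\alpha+\mu}$. It also has the required degree and normalization, so it equals $G_{\alpha+\mu}$. The case $\alpha=0$ gives $B=G_\mu$.
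\end{proof}

Formula \eqref{Gv} now reads
\begin{equation}\label{quotient}
G_v(x)=q^{-m|v|}\,\frac{G_{v+\mu}(q^mx)}{G_\mu(q^mx)}.
\end{equation}
Lemma \ref{LEMbox}, applied to numerator and denominator, shows that this does not change when $m$ is increased. Since $a\mapsto qa$ defines an $\mathbb{F}$-automorphism of $\mathbb{K}$, we may multiply $a$ by any power of $q$ in Lemma \ref{LEMinterpolation} and Corollary \ref{CORduality}. In particular $G_v(a\tau)\neq 0$, and we put
\[
K_v(x):=\frac{G_v(x)}{G_v(a\tau)}.
\]
The denominator in \eqref{Gv} is nonzero at every point $a\widetilde{u}$, so $K_v$ can be evaluated there.

\begin{thm}[Duality]\label{THMduality}
If $u,v\in\mathbb{Z}^n$, then $K_u(a\widetilde{v})=K_v(a\widetilde{u})$.
\end{thm}
\begin{proof}
Choose $m$ so that $\alpha:=u+\mu$ and $\beta:=v+\mu$ both lie in $\mathcal{C}_n$, and let $b:=q^{2m}a$. The function $S(\gamma,\gamma'):=G_\gamma(b\widetilde{\gamma'})/G_\gamma(b\tau)$ on $\mathcal{C}_n\times\mathcal{C}_n$ is symmetric by Corollary \ref{CORduality}. Since $q^ma\widetilde{v}=b\widetilde{\beta}$ and $q^ma\tau=b\widetilde{\mu}$, formula \eqref{quotient} gives
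\[
K_u(a\widetilde{v})=\frac{G_\alpha(b\widetilde{\beta})\,G_\mu(b\widetilde{\mu})}{G_\alpha(b\widetilde{\mu})\,G_\mu(b\widetilde{\beta})}
=\frac{S(\alpha,\beta)\,S(\mu,\mu)}{S(\alpha,\mu)\,S(\mu,\beta)}.
\]
The last expression is symmetric in $\alpha$ and $\beta$.
\end{proof}

\begin{rema}
In \cite[Def. 13]{SS} the function $K_v$ is introduced by an explicit formula, and is then shown to equal $G_v(x)/G_v(a\tau)$ by means of the evaluation formula. This step also follows from Corollary \ref{CORduality}. Indeed, for the pair $(v+\mu,\mu)$ and the parameter $q^ma$ the corollary says that
\[
\frac{G_{v+\mu}(a\tau)}{G_{v+\mu}(q^ma\tau)}=\frac{G_\mu(a\widetilde{v})}{G_\mu(q^ma\tau)}.
\]
Write $(y;q)_m:=\prod_{k=0}^{m-1}(1-q^ky)$. With \eqref{quotient}, Lemma \ref{LEMbox} and part 3 of Lemma \ref{LEMnodes} we obtain
\[
K_v(x)=\frac{G_\mu(a\widetilde{v})}{G_\mu(q^mx)}\,K_{v+\mu}(q^mx)
=\Bigl(\prod_{i=1}^n\frac{(q^{1-m}a\overline{v}_i^{-1};q)_m}{(qt^{n-1}x_i;q)_m}\Bigr)K_{v+\mu}(q^mx),
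\]
which is the definition used there. So Theorem \ref{THMduality} is exactly \cite[Thm. 17]{SS}.
\end{rema}

\section{Two consequences of duality}\label{SECappl}

\subsection{Sahi's reciprocity polynomials}
The reciprocity theorem \cite[Thm. 1.2]{S-bin} asserts that exactly one $O_\alpha\in\mathbb{K}[x]$ of degree at most $|\alpha|$ satisfies $O_\alpha(\overline{\beta}^{-1})=K_\beta(a\widetilde{\alpha})$ for all $\beta$, where the inverse is taken coordinatewise. As observed in \cite[\S 7]{SS}, duality yields this together with the formula
\[
O_\alpha(x)=K_\alpha(t^{1-n}aw_0x).
\]
Indeed, by part 3 of Lemma \ref{LEMnodes} the right hand side takes the value $K_\alpha(a\widetilde{\beta})=K_\beta(a\widetilde{\alpha})$ at $\overline{\beta}^{-1}$. Uniqueness is part 1 of Lemma \ref{LEMinterpolation} with $q$ and $t$ inverted.

\subsection{The symmetric case}
For a partition $\lambda\in\mathcal{C}_n$, the symmetric interpolation Macdonald polynomial $R_\lambda$ has degree at most $|\lambda|$ and vanishes at $\overline{\nu}$ for all partitions $\nu\neq\lambda$ with $|\nu|\leq|\lambda|$. Okounkov's duality \cite[\S 2]{Ok} is an average of \eqref{duality}.

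\begin{cor}
If $\lambda,\nu\in\mathcal{C}_n$ are partitions, then $R_\lambda(a\widetilde{\nu})R_\nu(a\tau)=R_\nu(a\widetilde{\lambda})R_\lambda(a\tau)$.
\end{cor}
\begin{proof}
Permuting $\gamma$ only permutes the coordinates of $\overline{\gamma}$ and of $\widetilde{\gamma}$. So $R_\lambda(\overline{\gamma})=0$ if $|\gamma|\leq|\lambda|$ and $\gamma$ is not in the orbit $S_n\lambda$. By Lemma \ref{LEMinterpolation} we can therefore write $R_\lambda=\sum_{\alpha\in S_n\lambda}c_\alpha K_\alpha$, and evaluation at $a\tau$ gives $\sum_\alpha c_\alpha=R_\lambda(a\tau)$. Likewise $R_\nu=\sum_{\beta\in S_n\nu}d_\beta K_\beta$ with $\sum_\beta d_\beta=R_\nu(a\tau)$. Then
\[
\sum_{\alpha,\beta}c_\alpha d_\beta K_\alpha(a\widetilde{\beta})=\sum_\beta d_\beta R_\lambda(a\widetilde{\beta})=R_\lambda(a\widetilde{\nu})R_\nu(a\tau).
\]
By Corollary \ref{CORduality} the double sum is unchanged when $\lambda$ and $\nu$ trade places.
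\end{proof}

\end{document}
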